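\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{fact}{Computational fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\overline U}
\newcommand{\bu}{\overline u}
\newcommand{\bd}{\overline d}

\begin{document}

\title{A short proof of a global bifurcation diagram via majorants:\\ the reaction-diffusion system of Iida, Mimura and Ninomiya}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breden, Lessard and Vanicat [Acta Appl. Math., {\bf 128}, 113--152 (2013)] validated a global bifurcation diagram of steady states for a 3-component reaction-diffusion system. Their proof has two parts: a machine check of finitely many inequalities, which produces the diagram, and a long analysis showing that these inequalities imply the theorem. We keep the machine check, which we have not repeated, and replace the analysis by a short self-contained argument. One majorant inequality gives existence, uniqueness and nondegeneracy together. It leaves enough room for a crude convolution bound to replace the sharp estimates of the original proof. The branches and the enclosures are unchanged, and no new computation is required.
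\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Reaction-diffusion systems $\cdot$ Bifurcation diagram $\cdot$ Majorant principle $\cdot$ Validated continuation}\\[2mm]
{\bf\small Mathematics Subject Classification (2020): 65G20 $\cdot$ 37M20 $\cdot$ 35K57}
\end{center}

\section{Introduction}\label{sec:intro}

When a constant steady state of a reaction-diffusion system loses stability, local and global bifurcation theory \cite{CR,Rab} can show that non constant steady states appear. It seldom tells where their branches go, or whether they bifurcate again. Validated continuation \cite{DLM,BLM} answers such questions by reducing them to finitely many inequalities which a computer can check. The reduction itself must be checked by hand, and it is often long.

Our aim is to give a short reduction for the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_t x&=d\,\Delta x+(5-3(x+y)-z)x+100\,(y-(x+y)z),\\
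\partial_t y&=(d+3)\Delta y+(5-3(x+y)-z)y-100\,(y-(x+y)z),\\
\partial_t z&=d\,\Delta z+(2-(x+y)-3z)z,
\end{aligned}
\right.
\end{equation}
posed for $\xi\in[0,1]$ with Neumann boundary conditions and with a parameter $d>0$. Iida, Mimura and Ninomiya \cite{IMN} proposed this model as an approximation of a cross-diffusion system for two competing species. Its steady states were studied by Breden, Lessard and Vanicat \cite{BLV}, whose main theorem asserts that the computed diagram \cite[Figure~1]{BLV} is correct.

Outside small neighborhoods of the apparent bifurcations, each curve of that diagram is the projection on the $(d,z(0))$-plane of a polygonal line in a space of Fourier coefficients. Each point of the line comes with a small ball centered at it and a hyperplane through it. We call their intersection the \emph{slice} at that point (see Section~\ref{sec:curve}). Written out in these terms, \cite[Theorem~1]{BLV} is the following statement, which we prove in Section~\ref{sec:proof}.

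\begin{theorem}[\bf Validity of the global bifurcation diagram]\label{thm:main}
Along each polygonal line of the diagram:
\begin{enumerate}
\item[(i)] every slice contains exactly one steady state of \eqref{eq:system};
\item[(ii)] these steady states form a smooth, in fact real analytic, curve;
\item[(iii)] none of them is a bifurcation point: near each of them, the set of all steady states is a single analytic arc.
\end{enumerate}
\end{theorem}

The diagram is the output of a program, which accepts a segment only after checking certain inequalities in interval arithmetic. \emph{The only fact we take from \cite{BLV} is that the segments of the diagram passed this test.} The test is written out in Section~\ref{sec:test}. We have not rerun the program, and we do not claim a computer-free proof. What we prove, without using any lemma of \cite{BLV}, is that (i)--(iii) hold for every polygonal line that passes the test.

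We first fix the setting. Write $u=(x,y,z)=\frac12u_0+\sum_{n\ge1}u_n\cos(n\pi\xi)$ with $u_n\in\R^3$, and let $u_{-n}=u_n$. Products of functions correspond to the convolution $[\phi*\psi]_n=\frac12\sum_{k\in\Z}\phi_{n-k}\psi_k$. With $U=(d,u)$ and $\nu_n=\pi^2n^2$, the stationary equations become
\[
f_n(U):=L_n(d)u_n+[Q(u)]_n=0,\qquad n\ge0,
\]
where
\[
L_n(d)=\begin{pmatrix}5-d\nu_n&100&0\\0&-95-(d+3)\nu_n&0\\0&0&2-d\nu_n\end{pmatrix}
\]
and
\[
Q(u)=\begin{pmatrix}-3x^2-3xy-101xz-100yz\\-3y^2-3xy+100xz+99yz\\-3z^2-xz-yz\end{pmatrix}.
\]
Absolute values and inequalities of vectors and matrices are always taken entry by entry, and $\one=(1,1,1)^T$. Given a decay rate $q>1$, put
\[
w_n=\max(1,|n|)^{-q},\qquad W=\left(\tfrac1{10},\,w_0\one,\,w_1\one,\dots\right).
\]
Let $X$ be the Banach space of the sequences $U=(d,u_0,u_1,\dots)$ with $\|U\|=\sup_i|U_i|/W_i<\infty$. Its closed ball of radius $r$ is the box $|U|\le rW$. We write $\|u\|=\|(0,u)\|$. Let $X'$ be the analogous space of sequences $(g_n)_{n\ge0}$ in $\R^3$, with weights $(1+\nu_n)w_n$. Since $w*w=O(w)$ by Lemma~\ref{lem:conv} below, $f:X\to X'$ is a continuous quadratic polynomial.

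\begin{lem}\label{lem:equiv}
For $d>0$, the zeros of $f$ in $X$ are exactly the $C^2$ steady states of \eqref{eq:system}. On this set, convergence in $X$ is equivalent to uniform convergence of $(d,u)$.
\end{lem}

\begin{proof}
If $f(U)=0$, then $\nu_nu_n=O(w_n)$ is summable, so the cosine series is $C^2$ and is a steady state. Conversely, the even $2$-periodic extension of a steady state is a $C^2$ solution of an equation $u''=G(d,u)$ with $G$ smooth. It is therefore $C^\infty$, and $U\in X$. The same equation turns uniform convergence into convergence in every $C^k$, hence in $X$. The reverse implication holds because $\sum w_n<\infty$.
\end{proof}

We keep the slices and the Newton-like operator of \cite{BLV}, which build on \cite{DLM,BLM}. The proof differs in three ways. First, we do not show that the operator is a contraction on the given ball. We only show that its majorant maps the ball strictly into itself. No bound on the derivative over the ball is needed, and the quadratic term in the estimates is halved. Second, this factor of two, together with the finite support of the numerical solution, means that only \emph{half} of a convolution sum has to be bounded by the constant used in the machine check. That takes a few lines for all $q>1$. It replaces both the sharp estimates of \cite[Section~3.5]{BLV} for $q<2$ and those quoted there from \cite{GL} for $q\ge2$. Third, all the pieces of a branch lie in one manifold of regular zeros, so they need not be extended and reparametrized across the vertices as in \cite[Theorem~6]{BLV}.

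The fixed point lemma we use is a form of Kantorovich's majorant principle \cite{Kan} (see also \cite{Zab}). It has close relatives in the Earle--Hamilton theorem \cite{EH} and in the theory of quadratic vector equations \cite{Pol}, and we claim no novelty for it. Our contribution is the observation that it makes the delicate estimates unnecessary for the existing computation. Later work has simplified validated continuation in other ways, by using weighted $\ell^1$ algebras \cite{BC,Bre} and Chebyshev expansions along the branch \cite{BH}. Those papers treat the cross-diffusion system rather than \eqref{eq:system}. Using their methods for Theorem~\ref{thm:main} would require a new computation in other norms, and we know of none.

Section~\ref{sec:method} contains the abstract argument. In Section~\ref{sec:applic} we reduce its hypothesis, for system \eqref{eq:system}, to finitely many inequalities. In Section~\ref{sec:proof} we deduce these from the inequalities checked in \cite{BLV}.

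\section{Description of the majorant method}\label{sec:method}

In this section we only use that $X$ is a weighted $\ell^\infty$ space and that $f:X\to X'$ is a continuous quadratic polynomial.

\subsection{Fixed points of quadratic maps}

The \emph{majorant} of a map of the form
\[
T(V)_i=t_i+\sum_jt_{ij}V_j+\sum_{j,k}t_{ijk}V_jV_k
\]
is the map $\Phi$ obtained by replacing each coefficient by its absolute value.

\begin{lem}\label{lem:majorant}
Suppose that $\Phi(rW)\le\theta rW$ for some $r>0$ and $0\le\theta<1$. Then $T$ has exactly one fixed point $V^*$ with $\|V^*\|\le r$. Moreover $\|V^*\|<r$, and $I-DT(V^*)$ is invertible on $X$.
\end{lem}

\begin{proof}
The hypothesis makes the series absolutely convergent and $T$ a continuous polynomial on $X$. Put $e=rW$. As $\Phi$ is monotone on nonnegative vectors, the iterates $\Phi^k(e)$ decrease to some $e_*$ with $0\le e_*\le\theta e$. By dominated convergence, $\Phi(e_*)=e_*$. Since $|T(V)|\le\Phi(|V|)$, the map $T$ sends the closed convex set $B=\{|V|\le e_*\}$ into itself. For the same reason, a fixed point with $|V|\le e$ satisfies $|V|\le\Phi^k(e)$ for all $k$, and so lies in $B$.

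Let $g=e-e_*$. Then $(1-\theta)e\le g\le e$, so $\sup_i|H_i|/g_i$ is an equivalent norm on $X$. The coefficients of $\Phi$ are nonnegative, and therefore
\[
D\Phi(e_*)g\le\Phi(e)-\Phi(e_*)\le\theta e-e_*\le\theta g .
\]
For $V\in B$ we have $|DT(V)H|\le D\Phi(e_*)|H|$, so $DT(V)$ has norm at most $\theta$ for the new norm. Banach's fixed point theorem on $B$ and the Neumann series finish the proof.
\end{proof}

\subsection{From a polygonal line to a smooth solution curve}\label{sec:curve}

A \emph{step} consists of finitely supported vectors $\bU_0,\bU_1$ (the vertices) and $\dot U_0,\dot U_1$ (the approximate tangents), a radius $r>0$, and a linear map $J:\R\times X'\to X$. Put $\Delta\bU=\bU_1-\bU_0$ and $\Delta\dot U=\dot U_1-\dot U_0$. For $s\in[0,1]$, let $\bU_s=\bU_0+s\Delta\bU$ and $\dot U_s=\dot U_0+s\Delta\dot U$, and define
\[
F_s(U)=\begin{pmatrix}(U-\bU_s)\cdot\dot U_s\\ f(U)\end{pmatrix},\qquad
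T_s(V)=V-JF_s(\bU_s+V).
\]
The \emph{slice} at $\bU_s$ is the set of $U$ with $\|U-\bU_s\|\le r$ and $(U-\bU_s)\cdot\dot U_s=0$. A \emph{chain} is a finite sequence of steps, each beginning with the vertex and tangent with which the previous one ends.

\begin{theorem}\label{thm:curve}
Suppose that in each step of a chain $J$ is an isomorphism, every $T_s$ satisfies the hypothesis of Lemma~\ref{lem:majorant} with the radius $r$, and
\begin{equation}\label{eq:forward}
\Delta\bU\cdot\dot U_0>|\Delta\bU\cdot\Delta\dot U|+r\,W\cdot|\Delta\dot U| .
\end{equation}
Then each slice contains exactly one zero of $f$. At this zero $Df$ is onto with a one-dimensional kernel, and the nearby zeros of $f$ form a single analytic arc. As the slice moves along the chain, its zero traces an analytic curve with nonzero velocity and without turning back.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the set of zeros of $f$ at which $Df$ is onto with a one-dimensional kernel. By the implicit function theorem, $\mathcal M$ is open in $f^{-1}(0)$ and is a one-dimensional analytic submanifold of $X$.

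Consider one step. By Lemma~\ref{lem:majorant}, the slice at $\bU_s$ contains exactly one zero $U(s)$, and $DF_s(U(s))=J^{-1}\big(I-DT_s(U(s)-\bU_s)\big)$ is invertible. Hence $U(s)\in\mathcal M$. The implicit function theorem continues this zero of $F_s$ analytically to nearby values of $s$. As $\|U(s)-\bU_s\|<r$, the continuation stays in the slices, so by uniqueness $s\mapsto U(s)$ is analytic. Differentiating $(U(s)-\bU_s)\cdot\dot U_s=0$ and using \eqref{eq:forward}, we get
\[
U'(s)\cdot\dot U_s=\Delta\bU\cdot\dot U_s-(U(s)-\bU_s)\cdot\Delta\dot U>0 .
\]
At a vertex shared by two steps, one of the two slices contains the other, so they have the same zero. The two velocities there are tangent to $\mathcal M$ and have positive scalar product with the same vector $\dot U$. They thus point the same way, and the whole path runs along $\mathcal M$ in one direction.
\end{proof}

Condition \eqref{eq:forward} and the use of nested slices are taken from \cite{BLV}; see also \cite{BLM}.

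\section{Application to the 3-component system}\label{sec:applic}

\subsection{The operator \boldmath$J$\unboldmath}\label{sec:J}

Fix $m\ge3$ and put $M=2m-1$. Consider a step whose vertices and tangents vanish in the modes $n\ge m$, and write $\bU_0=(\bd,\bu)$, $\Delta\bU=(\Delta\bd,\Delta\bu)$. The first coordinate of $X$ and of $\R\times X'$ carries the index $d$. We assume that $\bd\nu_M>5$ and that
\[
J=\operatorname{diag}\big(J^{[m]},J_m,J_{m+1},\dots\big),\qquad J_n=L_n(\bd)^{-1},
\]
where these inverses exist and $J^{[m]}$ is a square matrix of size $3m+1$. Let $\Lambda^{[m]}$ be the upper left block of $DF_0(\bU_0)$ of the same size, and
\[
\Lambda=\operatorname{diag}\big(\Lambda^{[m]},L_m(\bd),L_{m+1}(\bd),\dots\big).
\]
Then $I-J\Lambda$ vanishes outside its first block. For $n\ge M$, the three row sums of $|J_n|$ are
\begin{equation}\label{eq:jn}
j_n:=\frac1{\bd\nu_n-5}\left(1+\frac{100}{(\bd+3)\nu_n+95}\right),\qquad
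\frac1{(\bd+3)\nu_n+95},\qquad\frac1{\bd\nu_n-2}.
\end{equation}
The first is the largest. Both $j_n$ and $\nu_nj_n$ decrease with $n$, and $\nu_nj_n>1/\bd$.

\subsection{A one-sided convolution estimate}

Let $\sigma_n=\sum_{k\in\Z}w_kw_{n-k}$. With $\zeta$ the Riemann zeta function and $p=\min(q,2)$, put
\[
\mu=\left(\frac M{M-1}\right)^q,\qquad h=\zeta(q)+2\zeta(p)+\mu .
\]

\begin{lem}\label{lem:conv}
For $n\ge M$ we have $\sum_{k\le n/2}w_kw_{n-k}\le h\,w_n$, and hence $\sigma_n\le2h\,w_n$.
\end{lem}

\begin{proof}
Divide by $w_n$. The terms $k\le0$ contribute at most $1+\zeta(q)$, since $w_{n-k}\le w_n$. The term $k=1$ is at most $\mu$. For $2\le k\le n/2$ we have $\frac1k+\frac1{n-k}\le1$, so by convexity
\[
\frac{w_kw_{n-k}}{w_n}=\Big(\frac1k+\frac1{n-k}\Big)^q\le\Big(\frac1k+\frac1{n-k}\Big)^p\le\frac2{k^p}+\frac2{(n-k)^p}.
\]
The numbers $k$ and $n-k$ run once through $2,\dots,n-2$, except that $n/2$ may occur twice. As $(n/2)^{-p}\le\frac12$, these terms sum to at most $2\zeta(p)-1$. The bound on $\sigma_n$ follows from the symmetry $k\leftrightarrow n-k$.
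\end{proof}

\subsection{Computation of the majorant}

For $V=(\delta,v)$, expanding the quadratic map $F_s$ gives
\begin{equation}\label{eq:T}
T_s(V)=-JF_s(\bU_s)+(I-J\Lambda)V-J\big(RV+sSV+N(V)\big).
\end{equation}
Here $[RV]_d=[N(V)]_d=0$, $[SV]_d=\Delta\dot U\cdot V$, and
\begin{align*}
[RV]_n&=[DQ(\bu)(v|_{E_n})]_n,\\
[SV]_n&=[DQ(\Delta\bu)v]_n-\nu_n(\Delta\bd\,v_n+\delta\,\Delta\bu_n),\\
[N(V)]_n&=[Q(v)]_n-\nu_n\delta\,v_n .
\end{align*}
The symbol $v|_{E_n}$ means that only the $v_k$ with $k\in E_n$ are kept, where $E_n=\Z$ for $n\ge m$ and $E_n=\{k\ge m\}$ for $n<m$. Indeed, for $n<m$ the terms with $|k|<m$ belong to $\Lambda$, and those with $k\le-m$ vanish because $\bu_{n-k}=0$.

Reading off the coefficients of $Q$, the majorant of $v\mapsto[DQ(u)v]_n$ at $v=w\one$ is at most $\frac12\sum_k\Gamma|u_{n-k}|w_k$, and that of $v\mapsto[Q(v)]_n$ is at most $\frac14\sigma_n\lambda$, where
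\[
\Gamma=\begin{pmatrix}110&103&201\\103&110&201\\1&1&8\end{pmatrix},\qquad
\lambda=\Gamma\one=\begin{pmatrix}414\\414\\10\end{pmatrix}.
\]
We therefore define vectors $a$ and $b$ by $a_d=0$, $b_d=W\cdot|\Delta\dot U|$ and
\begin{align*}
a_n&=\tfrac14\sigma_n\lambda+\tfrac1{10}\nu_nw_n\one,\\
b_n&=\tfrac12\sum_{k\in E_n}\Gamma|\bu_{n-k}|w_k+\tfrac12\sum_{k\in\Z}\Gamma|\Delta\bu_{n-k}|w_k
+\nu_n\Big(|\Delta\bd|\,w_n\one+\tfrac1{10}|\Delta\bu_n|\Big).
\end{align*}
Let $Y=\max_{s\in[0,1]}|JF_s(\bU_s)|$, entry by entry. By \eqref{eq:T} and the triangle inequality, the majorant $\Phi_s$ of $T_s$ satisfies, for all $s\in[0,1]$,
\begin{equation}\label{eq:Phi}
\Phi_s(rW)\le\Psi:=Y+r\,|I-J\Lambda|\,W+|J|\,(rb+r^2a).
\end{equation}

\subsection{Reduction to finitely many inequalities}

\begin{prop}\label{prop:finite}
Suppose that $\Psi<rW$ in the row $d$ and in the rows $n<M$, and that
\begin{equation}\label{eq:tail}
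\tau:=j_M\Big(207\,h\,\big(\|\bu\|+\|\Delta\bu\|+r\big)+\nu_M\big(|\Delta\bd|+\tfrac r{10}\big)\Big)<1 .
\end{equation}
Then every $T_s$ satisfies the hypothesis of Lemma~\ref{lem:majorant}, $J$ is an isomorphism, and $d>0$ on every slice of the step.
\end{prop}

\begin{proof}
Let $n\ge M$. Then $Y_n=0$, because $f$ is quadratic and $n>2(m-1)$. The sequences $\bu$ and $\Delta\bu$ are supported in $|k|\le m-1<n/2$. Hence the two bounds of Lemma~\ref{lem:conv} give, respectively,
\[
b_n\le\Big(207\,h\,(\|\bu\|+\|\Delta\bu\|)+\nu_n|\Delta\bd|\Big)w_n\one,\qquad
a_n\le\Big(207\,h+\frac{\nu_n}{10}\Big)w_n\one .
\]
Since $|J_n|\one\le j_n\one$, and $j_n$ and $\nu_nj_n$ decrease, we get $\Psi_n\le\tau rw_n\one$. Only finitely many other rows remain, so $\Psi\le\theta rW$ for some $\theta<1$. By \eqref{eq:Phi}, this proves the first claim.

In particular $|I-J\Lambda|W\le\theta W$. Thus $J^{[m]}\Lambda^{[m]}$ is invertible, and so is the square matrix $J^{[m]}$. As $J_n=O(n^{-2})$ and $J_n^{-1}=O(n^2)$, the map $J$ is an isomorphism. Finally, \eqref{eq:tail} and $\nu_Mj_M>1/\bd$ give $|\Delta\bd|+r/10<\bd$, which is the last claim.
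\end{proof}

\begin{remark}
In \cite[Section~3.7.3]{BLV}, the rows $n>M$ are handled by asserting that all entries of $\nu_n|J_n|$ decrease. The middle entry $\nu_n/((\bd+3)\nu_n+95)$ in fact increases. Bounding all three rows by the first, as in \eqref{eq:jn}, shows that this slip is harmless.
\end{remark}

\section{Proof of the main result of Section~\ref{sec:intro}}\label{sec:proof}

\subsection{The inequalities checked by computer}\label{sec:test}

The test of \cite{BLV} involves two further explicit quantities, of which we need only the definitions. The first is the vector $\hat a$ given by $\hat a_d=0$ and, for $n<M$ and $K=3M$, by
\begin{gather*}
\hat a_n=\tfrac12(C_n+\epsilon_n)\lambda+\tfrac15\nu_nw_n\one,\qquad
C_n=\sum_{|k|,\,|n-k|<K}w_kw_{n-k},\\
\epsilon_n=\frac{2}{(q-1)(K-1)^{q-1}}\left(\frac1{(K-n)^q}+\frac1{(K+n)^q}\right).
\end{gather*}
The second is the number $\alpha=2+2\zeta^++\gamma$, where, with $K'=10^4$,
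\[
\zeta^+=\sum_{k=1}^{K'}k^{-q}+\int_{K'}^\infty t^{-q}\,dt\ \ge\ \zeta(q).
\]
Up to an added nonnegative term, which we shall discard, $\gamma$ equals $2\zeta^+$ if $q<2$ and $2\mu$ if $q\ge2$.

\begin{fact}[{\cite[Sections~3.8 and~5.1]{BLV}}]
Each polygonal line of the diagram comes from a chain of steps of the form described in Section~\ref{sec:J}, for some $q>1$. The values of $m$ and $r$ may change from step to step. Each step satisfies \eqref{eq:forward}, together with
\begin{equation}\label{eq:check1}
\hat Y+r\,|I-J\Lambda|\,W+|J|\,(rb+r^2\hat a)<rW\quad\text{in the rows $d$ and $n<M$,}
\end{equation}
and
\begin{equation}\label{eq:check2}
j_M\Big(207\,\alpha\,\big(\|\bu\|+\|\Delta\bu\|+r\big)+\nu_M\big(|\Delta\bd|+\tfrac r5\big)\Big)<1 .
\end{equation}
Here $\hat Y$ is $|J|$ applied to an entrywise bound, over $s\in[0,1]$, for the absolute value of the quadratic polynomial $s\mapsto F_s(\bU_s)$.
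\end{fact}

In the notation of \cite[Section~3.8]{BLV}, with $\rho=10$, the inequalities \eqref{eq:check1} are $P_d(r,1)<0$ and $P_n(r,1)<0$ for $n<M$. The two sums in $b_n$ are the quantities called $\tilde R$ and $\Theta$ there. Inequality \eqref{eq:check2} is the first component of $P_M(r,1)<0$, divided by $rw_M$. The remaining conditions are recorded in \cite{BLV} as follows: \eqref{eq:forward} in Section~2.3, the existence of the $J_n$ in Section~3.2, the size of $M$ in Remark~1 and Section~3.7.3, and the matching of consecutive steps in Section~4.1.4.

\subsection{Proof of Theorem~\ref{thm:main}}

We show that each step satisfies the hypotheses of Proposition~\ref{prop:finite}. Clearly $Y\le\hat Y$. For $0\le n<M$, a term of $\sigma_n$ that is missing from $C_n$ has $k\ge K$ or $n-k\ge K$. Hence
\[
\sigma_n-C_n\le2\sum_{k\ge K}w_kw_{k-n}\le\frac2{(K-n)^q}\int_{K-1}^\infty t^{-q}\,dt\le\epsilon_n .
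\]
Thus $a_n\le\hat a_n$, and \eqref{eq:check1} gives $\Psi<rW$ in the rows $d$ and $n<M$.

Next we compare $h$ with $\alpha$. If $q<2$, then $\mu\le(5/4)^2<2$, and
\[
h=3\zeta(q)+\mu<2+4\zeta(q)\le\alpha .
\]
If $q\ge2$, then since $\pi^2/3<4<2+\zeta(q)+\mu$,
\[
h=\zeta(q)+\frac{\pi^2}3+\mu<2+2\zeta(q)+2\mu\le\alpha .
\]
In both cases \eqref{eq:check2} implies \eqref{eq:tail}.

Proposition~\ref{prop:finite} therefore applies to every step, and Theorem~\ref{thm:curve} to every chain. This gives (i)--(iii) for the zeros of $f$. Since $d>0$ on the slices, Lemma~\ref{lem:equiv} transfers these statements to the steady states of \eqref{eq:system}. \qed

\end{document}
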